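\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Functorial desingularization with prescribed values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which resolutions with an anti-ample exceptional divisor
can be produced by a resolution functor in characteristic zero. The main
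result extends any such resolution, given functorially on an open class
of singularities, to all singularities. We deduce that a single functor
on quasi-excellent $\Q$-schemes can be minimal in codimension two and
return the Hilbert--Chow and Springer resolutions. For isolated
singularities we give necessary and sufficient conditions, with and
without the requirement of simple normal crossings. In particular, we
find the smallest functorial log resolution of normal surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Canonical resolutions come from two sources. Special singularities have
special resolutions: a surface has its minimal resolution, a symmetric
power of a smooth surface has the Hilbert scheme, and a nilpotent cone
has the Springer resolution. On the other hand, the algorithms descending
from Hironaka's work \cite{Hir} resolve all singularities of
characteristic zero compatibly with smooth, or even regular, morphisms;
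see \cite{BM08,Kol,Tem12}. These algorithms usually extract many more
divisors, already in dimension two.

Is this loss forced by functoriality? More precisely, which resolutions
are values of a resolution functor defined in all dimensions? Invariance
under local isomorphisms is necessary. Its sufficiency is not clear,
because the choice made for one singularity must be continued along every
family in which it occurs, and then across every degeneration of the
family. We show that invariance suffices when it includes an anti-ample
exceptional divisor. If the functor must also produce simple normal
crossings, there is a second obstruction, and for isolated singularities
we show that there are no others.

\subsection{Main results}

\subsubsection{Minimal resolutions}
A \emph{resolution} of a reduced scheme $X$ is a proper birational
morphism $Y\to X$, with $Y$ regular, that is an isomorphism over
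$X_\reg$. Two resolutions admit at most one $X$-isomorphism, so we write
equality for isomorphism. Given a category of reduced schemes and regular
morphisms, a \emph{resolution functor} assigns to every object $X$ a
resolution $\cR(X)\to X$, so that $\cR(X')=\cR(X)\times_XX'$ for every
morphism $X'\to X$.

\begin{theorem}\label{minth}
On the category of reduced noetherian quasi-excellent $\Q$-schemes and
all regular morphisms there is a resolution functor $\cR$, with every
$\cR(X)\to X$ projective, that has the following properties.

(i) If $\dim\cO_{X,x}\le2$, then $\cR(X)$ restricts to the minimal
resolution of $\Spec\cO_{X,x}$.

(ii) If $S$ is a smooth connected quasi-projective surface over an
algebraically closed field, then $\cR(\mathrm{Sym}^nS)$ is
$\mathrm{Hilb}^nS$, with the Hilbert--Chow morphism.

(iii) If $\mathcal N$ is the nilpotent cone of a simple Lie algebra over
an algebraically closed field, then $\cR(\mathcal N)$ is the Springer
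resolution.
\end{theorem}

\begin{remark}
No algorithm that blows up regular centers over the singular locus can
satisfy (i). On the surface $x^2+y^3+z^6=0$ it has to begin with the
origin, whose ideal does not become invertible on the minimal resolution.
\end{remark}

\subsubsection{The extension theorem}\label{defsec}
Fix an algebraically closed field $k$ of characteristic zero. Let $\cS$
be either the category of normal noetherian quasi-excellent $\Q$-schemes
with regular morphisms, or the category of normal $k$-varieties with
smooth $k$-morphisms.

A \emph{polarized resolution} of $X\in\cS$ is a resolution
$f\colon Y\to X$ with an effective $\Q$-divisor $E$ on $Y$ such that the
support of $E$ is $f^{-1}(X_\sing)$ and $-E$ is $f$-ample. We call it
\emph{ordered} if the support of $E$ has simple normal crossings (snc)
and distinct components that meet have distinct coefficients.

A \emph{partial polarized functor} assigns to each $X\in\cS$ an open set
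$U(X)\supseteq X_\reg$ and a polarized resolution of $U(X)$. For every
morphism $h\colon X'\to X$ in $\cS$ we require that
$U(X')=h^{-1}U(X)$ and that the polarized resolution of $U(X')$ is the
pullback of that of $U(X)$. We drop the word ``partial'' if $U(X)=X$ for
all $X$, and say that the functor is ordered if all its values are.

\begin{theorem}\label{extth}
Every partial polarized functor on $\cS$ extends to a polarized functor.
If it is ordered, then it has an ordered extension.
\end{theorem}

\subsubsection{Values on varieties}
For varieties it is enough to prescribe the resolution on any collection
of models.

\begin{theorem}\label{varth}
Let $(Y_a,E_a)$ be polarized resolutions of normal $k$-varieties $S_a$,
indexed by an arbitrary set. The following conditions are equivalent.

(i) Some polarized functor on normal $k$-varieties takes the value
$(Y_a,E_a)$ on $S_a$ for every $a$.

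(ii) For any two smooth morphisms $p\colon W\to S_a$ and
$q\colon W\to S_b$ of varieties, the pullbacks of $(Y_a,E_a)$ and
$(Y_b,E_b)$ to $W$ are equal.

If they hold and all $(Y_a,E_a)$ are ordered, then the functor can be
chosen ordered.
\end{theorem}

\subsubsection{Isolated singularities}
By an \emph{isolated singularity} we mean a $k$-algebra
$A\cong\widehat\cO_{S,s}$, where $s$ is an isolated singular point of a
normal $k$-variety $S$. A resolution of $\Spec A$ is \emph{admissible}
if it is the blow up of an $\fm_A$-primary ideal. In dimension two all
resolutions are admissible. A resolution is \emph{invariant} if all
elements of $\Aut_k(A)$ lift to it. An invariant resolution is
\emph{colorable} if its closed fiber is supported on an snc divisor in
which distinct components of the same $\Aut_k(A)$-orbit are disjoint.

A \emph{log resolution functor} is a resolution functor such that the
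preimage of $X_\sing$ is always the support of an snc divisor. No
polarization or ordering is part of this notion.

\begin{theorem}\label{isoth}
Consider resolution functors on normal $k$-varieties.

(i) Choose an admissible invariant resolution for each isomorphism class
of isolated singularities, in all dimensions. Then one projective
resolution functor induces all the chosen resolutions. If they are all
colorable, it can be taken to be a log resolution functor.

(ii) Conversely, an admissible resolution induced by a resolution functor
is invariant. If the functor is a log resolution functor, then the
resolution is colorable.
\end{theorem}

\subsubsection{Log resolutions of surfaces}
For a normal $k$-surface $S$, let $N(S)$ be the smallest resolution whose
reduced exceptional divisor has normal crossings, not necessarily simple.
Consider the nodes of this divisor whose two branches lie on the same
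curve, or on two curves in the same orbit of
$\Aut_k(\widehat\cO_{S,s})$, where $s$ is the image of the node. Let
$L(S)$ be the blow up of $N(S)$ at these nodes.

\begin{corollary}\label{surfcor}
There is a log resolution functor on normal $k$-varieties whose value on
every normal surface $S$ is $L(S)$. The value on $S$ of any other log
resolution functor dominates $L(S)$.
\end{corollary}

\begin{remark}
The minimal resolution of $xy=z^3$ has two exceptional curves. They meet
transversally and are exchanged by $x\leftrightarrow y$. Thus this
resolution is a value of a resolution functor and is a log resolution,
but it is not a value of a log resolution functor. Exactly one more blow
up is needed.
\end{remark}

\subsection{Overview}

\subsubsection{The method}
On a single scheme, a polarized resolution of an open set is easy to
extend: present it as a blow up, take the closure of the center, and
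resolve the result. The presentation depends on a large integer, and a
second integer is needed to polarize the result. Neither integer can be
bounded in advance, and different choices give different extensions.

In \S\ref{extsec} we construct all these extensions at once. At each
generic point of the unresolved locus we select the first pair of
integers that works, and we keep the corresponding extension only where
this selection is locally constant. The selection commutes with regular
morphisms, and noetherian induction finishes the construction. The
preliminaries are in \S\ref{polsec}, and the other results are deduced in
\S\ref{appsec}. The appendix contains two lemmas on automorphisms used in
Theorem~\ref{isoth}(ii).

\subsubsection{Earlier work}
Our input consists of Temkin's functorial desingularization of schemes
\cite{Tem12} and of ordered boundaries \cite{Tem18}. The technique of
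extending centers by schematic closure and repairing the result at
generic points of the bad locus is also taken from
\cite{Tem08,Tem12,Tem18}. A recent construction of functorial snc
resolution of quasi-excellent schemes is given in \cite{SNC}, and
resolutions with an anti-ample exceptional divisor are studied in
\cite{KW}.

The closest earlier results on prescribed behavior concern functors that
leave a given open locus unchanged, such as the snc locus
\cite{BM12,Tem18} or a toroidal locus \cite{Wlo}. Here the prescribed
operation is a nontrivial resolution. Koll\'ar observed in
\cite[3.4.4]{Kol} that locally indistinguishable exceptional components
which meet are incompatible with functorial simple normal crossings.
Theorem~\ref{isoth}(ii) is a general form of this observation, and
Theorem~\ref{isoth}(i) is its converse.

\subsubsection{Limitations}
We do not settle the question for resolutions without a polarization. In
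particular, small resolutions are not covered. For non-isolated
singularities, invariance of the polarization is an assumption, and we do
not derive it from invariance of the resolution.

\subsubsection{Conventions}\label{convsec}
A variety is a reduced separated $k$-scheme of finite type. We write
$X_x=\Spec\cO_{X,x}$. The following properties of a regular morphism
$h\colon X'\to X$ of noetherian schemes are used freely. The morphisms
$X'_{x'}\to X_{h(x')}$ are faithfully flat, so generizations lift.
Pullback preserves reduced, normal and regular schemes, and
$X'_\sing=h^{-1}(X_\sing)$. Pullback also commutes with blow ups,
schematic closures, and closures of locally closed sets.

\section{Polarized resolutions}\label{polsec}

\subsection{The associated ideals}
For a polarized resolution $(f\colon Y\to X,E)$ and an integer $m\ge1$,
put
\[
I_m(Y,E)=f_*\cO_Y(-\lceil mE\rceil)\subseteq\cO_X.
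\]
We say that $m$ \emph{presents} $(Y,E)$ if $mE$ is integral,
$I_m(Y,E)\cO_Y=\cO_Y(-mE)$, and the induced morphism
$Y\to\Bl_{I_m(Y,E)}X$ is an isomorphism.

\begin{lemma}\label{ideallem}
Let $X\in\cS$.

(i) Every sufficiently divisible $m$ presents a given polarized
resolution of $X$. In particular, the ideals $I_m(Y,E)$ determine
$(Y,E)$.

(ii) Polarized resolutions, the property of being ordered, and the ideals
$I_m(Y,E)$ are compatible with regular pullback.

(iii) Let $Y\to X$ be proper, birational and an isomorphism over
$X_\reg$, and let $E$ be a positive rational multiple of an effective
Cartier divisor on $Y$. The set of $x\in X$ such that $(Y,E)$ restricts
to a polarized resolution of $X_x$ is open, and its formation commutes
with morphisms in $\cS$. The same holds for ordered polarized
resolutions.
\end{lemma}

\begin{proof}
Choose $m_0$ with $m_0E$ integral. By relative ampleness,
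$\bigoplus_nI_{nm_0}(Y,E)$ is a finitely generated $\cO_X$-algebra with
Proj equal to $Y$. A sufficiently divisible Veronese subalgebra is
generated in degree one, and hence is a Rees algebra. This gives (i).

The pullbacks of distinct prime divisors are reduced and have no common
component. So coefficients, and hence rounding, are preserved. The
pullback of a regular component is a disjoint union of regular
components. Now (ii) follows from flat base change.

In (iii), regular loci are open by quasi-excellence, $Y\to X$ is closed,
and relative ampleness is open on the base. Being ordered means that the
reduced divisors $B_c$ in the decomposition $E=\sum_c cB_c$ by
coefficients are regular and meet transversally. Each of the conditions
is therefore open on $X$, and each holds if and only if it holds after a
faithfully flat regular base change.
\end{proof}

It follows from (i) and (ii) that two polarized resolutions which agree
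after a faithfully flat regular base change are equal.

\subsection{The desingularization functors}\label{temsec}
We recall the two results that we use. All schemes here are noetherian
and quasi-excellent over $\Q$. An assignment of blow up sequences is
\emph{functorial} if, for every regular morphism, the sequence upstairs
is the pullback of the sequence downstairs with its empty centers
deleted.

\subsubsection{Schemes}\label{Tone}
By \cite[Theorem 1.2.1]{Tem12}, every reduced scheme has a functorial
blow up sequence with regular source, all of whose centers lie over the
singular locus.

\subsubsection{Boundaries}\label{Ttwo}
A \emph{boundary} on a regular scheme is an ordered tuple
$B=(B_1,\dots,B_r)$ of effective divisors, with empty entries
disregarded. It is \emph{snc} if every nonempty scheme-theoretic
intersection of $l$ entries is regular of pure codimension $l$.

By \cite[\S1.1]{Tem18}, there is a blow up sequence, functorial in the
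pair, with regular centers lying over the non-snc locus of $B$, such that
the complete transform $B'=(B'_1,\dots,B'_t)$ is snc. For $i\le r$ the
divisor $B'_i$ contains the strict transform of $B_i$, and the support of
$B'$ is the preimage of the support of $B$; see \cite[\S2.2]{Tem18}.

At each step the complete transform subtracts from the pullback of an
entry the exceptional divisors over those connected components of the
center that the entry contains. It then appends the whole exceptional
divisor. As the centers are regular, this operation commutes with regular
pullback, up to empty entries.

\section{The extension theorem}\label{extsec}

Fix a partial polarized functor on $\cS$. For $X\in\cS$, write $(Y,E)$
for its value on $U=U(X)$, and give $Z=X\setminus U$ the reduced
structure. The \emph{ordered case} is the case in which the functor is
ordered and we seek an ordered extension.

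\subsection{Candidates}

\subsubsection{Extending the center}
Fix $m\ge1$. Let $T_m\subseteq U$ be the set of points $u$ such that $m$
does not present $(Y,E)$ over $X_u$. This set is closed in $U$, and by
faithful flatness its formation commutes with morphisms in $\cS$. Hence
so does the formation of the open set
\[
V_m=X\setminus\overline{T_m}.
\]
By Lemma~\ref{ideallem}(i), $V_m=X$ for sufficiently divisible $m$.

Let $J_m\subseteq\cO_X$ be the ideal of the schematic closure of the
subscheme of $U$ defined by $I_m(Y,E)$. The blow up $\Bl_{J_m}V_m$ is
reduced and agrees with $Y$ over $U\cap V_m$.

\subsubsection{Repairing the extension}\label{repairsec}
Perform the following operations on $\Bl_{J_m}V_m$, the last two only in
the ordered case.

(a) Blow up the pullback of $Z$.

(b) Apply the functor of \S\ref{Tone}.

(c) Write $E=\sum_{i=1}^rc_iB_i$, where $c_1<\dots<c_r$ and $B_i$ is the
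sum of the components with coefficient $c_i$. On the regular scheme
obtained in (b), form the boundary consisting of the closures of
$B_1,\dots,B_r$, followed by the pullback of $Z$. Apply the functor of
\S\ref{Ttwo}, and let $B'=(B'_1,\dots,B'_t)$ be the complete transform.

(d) For $l=1,\dots,t$ in turn, blow up the sum $B''_l$ of those
components of $B'_l$ that lie over $Z$.

The blow ups in (d) are isomorphisms; they serve to record the divisors
$B''_l$. Over $U\cap V_m$ the scheme in (b) is already regular and the
boundary in (c) is already snc. So all centers lie over $Z$, and we
obtain a resolution $Y_m\to V_m$ that agrees with $Y$ over $U\cap V_m$.

Let $D_0$ be the divisor of $J_m\cO_{Y_m}$, and let $D_1,\dots,D_s$ be
the pullbacks to $Y_m$ of the exceptional divisors of the successive blow
ups in (a)--(d). Thus $D_0=mE$ over $U\cap V_m$, the divisor $D_1$ is the
pullback of $Z$, and $D_1,\dots,D_s$ lie over $Z$. The support of
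$D_0+D_1$ is the preimage of $X_\sing$. The formation of $Y_m$, of $D_0$,
and of the ordered list $(D_1,\dots,D_s)$ commutes with morphisms in
$\cS$, up to deletion of zero entries from the list.

\subsection{Selecting a candidate}

\subsubsection{Suitable pairs}
Deleting entries changes their indices, so we number the divisors
locally. For $x\in Z\cap V_m$ let
\[
\Lambda(x)=\{i_1<\dots<i_\ell\}
\]
be the set of $i\ge1$ for which $x$ lies in the image of $D_i$. For an
integer $j\ge1$ put
\[
E_{m,j,x}=\frac1mD_0+\sum_{a=1}^{\ell}j^{-a}D_{i_a}.
\]
This divisor equals $E$ over $U\cap V_m$. We call $\tau=(m,j)$
\emph{suitable} at $x\in Z$ if

(1) $x\in V_m$;

(2) $\Lambda(z)=\Lambda(x)$ for every generization $z\in Z$ of $x$;

(3) $(Y_m,E_{m,j,x})$ restricts to a polarized resolution of $X_x$, which
is ordered in the ordered case.

Let $Z_\tau\subseteq Z$ be the set of points at which $\tau$ is suitable.

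\begin{lemma}\label{openlem}
The set $Z_\tau$ is open in $Z$, and $\Lambda$ is locally constant on it.
For $h\colon X'\to X$ in $\cS$ we have $Z'_\tau=h^{-1}(Z_\tau)$, and the
polarized resolutions in (3) are compatible with $h$.
\end{lemma}

\begin{proof}
Let $x\in Z_\tau$. Remove from $V_m$ the images of the $D_i$, $i\ge1$,
that miss $x$, and the irreducible components of $Z$ that miss $x$. By
(2), each remaining image contains all remaining components of $Z$. Thus
$\Lambda$ is constant on a neighborhood of $x$ in $Z$. Openness now
follows from Lemma~\ref{ideallem}(iii).

Let $x'\in Z'$ and $x=h(x')$. Condition (1) holds at $x'$ if and only if
it holds at $x$. Assume that it does. Images of the $D_i$ commute with
base change, so $\Lambda(x')$ and $\Lambda(x)$ are identified as ordered
sets, compatibly with generization. In particular $E_{m,j,x'}$ is the
pullback of $E_{m,j,x}$. The generizations of $x'$ in $Z'$ map onto those
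of $x$ in $Z$, which takes care of (2). For (3) use
Lemma~\ref{ideallem}(iii).
\end{proof}

\begin{lemma}\label{genlem}
Every generic point $z$ of $Z$ belongs to some $Z_\tau$.
\end{lemma}

\begin{proof}
Choose $m$ with $V_m=X$. Conditions (1) and (2) hold, and we show that
(3) holds for large $j$. Work over $X_z$, delete the empty blow ups, and
denote the remaining divisors by $D_1,\dots,D_\ell$. The condition on the
support was checked in \S\ref{repairsec}.

Step 1. \emph{Ampleness.} We can successively choose positive rational
numbers $\delta_1,\dots,\delta_\ell$ such that
\[
H_a=-\frac1mD_0-\sum_{i=1}^a\delta_iD_i\qquad(0\le a\le\ell)
\]
is the pullback of a divisor on the $a$-th stage of the sequence that is
ample over $X_z$. Put $\rho_0=1$, $\rho_a=j^{-a}/\delta_a$ for
$1\le a\le\ell$, and $\rho_{\ell+1}=0$. Then
\[
-E_{m,j,z}=\sum_{a=0}^{\ell}(\rho_a-\rho_{a+1})H_a.
\]
For large $j$ all coefficients are positive. Every $H_a$ is relatively
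semiample and $H_\ell$ is relatively ample, so the sum is relatively
ample.

Step 2. \emph{The ordered case.} The support of $E_{m,j,z}$ is that of
$B'$, so it is snc. Let $P\ne Q$ be components that meet. Each lies in
exactly one entry of $B'$. These two entries differ, because the entries
are regular.

Suppose that neither $P$ nor $Q$ lies over $Z$. Then they are components
of the strict transforms of the closures of $B_i$ and $B_{i'}$ for some
$i,i'$, so they lie in $B'_i$ and $B'_{i'}$. Hence $i\ne i'$, and their
coefficients $c_i$ and $c_{i'}$ are distinct.

Otherwise we may assume that $P$ is a component of some $B''_l$. The
coefficients of $P$ and $Q$ in $E_{m,j,z}$ are polynomials in $1/j$. The
power of $1/j$ attached to $B''_l$ in step (d) occurs with coefficient
one in the first polynomial and zero in the second. So their values
differ for large $j$. There are only finitely many pairs $P,Q$.
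\end{proof}

\subsection{Proof of Theorem \ref{extth}}
Enumerate the pairs of positive integers as $\tau_1,\tau_2,\dots$, once
and for all, and put
\[
Z_{(n)}=Z_{\tau_n}\setminus\bigcup_{i<n}\overline{Z_{\tau_i}},
\qquad
U^+=U\cup\bigcup_nZ_{(n)}.
\]
The sets $Z_{(n)}$ are disjoint and open in $Z$, so $U^+$ is open in $X$.
A generic point of $Z$ lies in the closure of an open subset of $Z$ only
if it lies in that subset. Hence, by Lemma~\ref{genlem}, $U^+$ contains
all generic points of $Z$.

Let $x\in Z_{(n)}$ and $\tau_n=(m,j)$. Choose an open neighborhood
$N_x\subseteq V_m$ of $x$ such that $N_x\cap Z\subseteq Z_{(n)}$, the
function $\Lambda$ is constant on $N_x\cap Z$, and $(Y_m,E_{m,j,x})$ is a
polarized resolution over $N_x$, ordered in the ordered case. Over
$N_x\cap U$ it equals $(Y,E)$. If $N_x\cap N_y$ meets $Z$, then $x$ and
$y$ have the same $n$ and the same $\Lambda$, so the two polarized
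resolutions agree. If it misses $Z$, then both restrict to $(Y,E)$ there.
We can therefore glue them, together with $(Y,E)$, to a polarized
resolution $(Y^+,E^+)$ of $U^+$.

By Lemma~\ref{openlem} and \S\ref{convsec}, the sets $Z_{(n)}$ and the
pair $(Y^+,E^+)$ commute with morphisms in $\cS$. We have thus extended
the given partial polarized functor to a new one, ordered in the ordered
case, with $U^+(X)\ne U(X)$ unless $U(X)=X$.

Iterate this operation. For each $X$ the increasing chain of open sets
stabilizes, necessarily at $X$, and from then on the polarized resolution
does not change. Take it as the value on $X$. Given $X'\to X$, pass to a
stage at which both chains have stabilized to see that these values are
compatible. \qed

\section{Proof of the main results}\label{appsec}

\subsection{Minimality in codimension two}
In this subsection $\cS$ is the category of normal noetherian
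quasi-excellent $\Q$-schemes.

\subsubsection{The polarization of a minimal resolution}
For $X\in\cS$ let $\Sigma$ be the set of singular points $x$ with
$\dim\cO_{X,x}=2$. They are generic points of $X_\sing$, so $\Sigma$ is
finite. For $x\in\Sigma$ let $M_x\to X_x$ be the minimal resolution, and
let $C_x$ be its reduced closed fiber. We use two standard facts on
resolutions of excellent normal surface singularities; see
\cite[\S\S14, 27]{Lip}. The intersection form on the exceptional curves
is negative definite. A resolution with reduced exceptional divisor $C$
is minimal if and only if it has no exceptional curve of the first kind,
that is, by adjunction, if and only if $\omega_C\otimes\cO(-C)|_C$ is
nef.

By the first fact, there is a unique exceptional $\Q$-divisor $E_x$ on
$M_x$ such that $-E_x$ has degree one on every geometric irreducible
component of $C_x$. Indeed, the geometric components of one exceptional
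curve are conjugate, so this imposes one condition per curve. The divisor
$-E_x$ is ample, and negative definiteness implies that all coefficients
of $E_x$ are positive. So $(M_x,E_x)$ is a polarized resolution.

\begin{lemma}\label{surflem}
Let $h\colon X'\to X$ be a morphism in $\cS$. Then $\Sigma'$ is the set
of generic points of the fibers of $h$ over $\Sigma$. For
$x'\in\Sigma'$ and $x=h(x')$, the pair $(M_{x'},E_{x'})$ is the pullback
of $(M_x,E_x)$.
\end{lemma}

\begin{proof}
The first claim follows from the dimension formula for flat local
homomorphisms and the equality $X'_\sing=h^{-1}(X_\sing)$. The fibers are
regular, so $\fm_x\cO_{X',x'}=\fm_{x'}$. The pullback of $M_x$ is
therefore a resolution with reduced closed fiber
$C_x\otimes_{\kappa(x)}\kappa(x')$. Both nefness and degrees on geometric
components are unchanged by a field extension.
\end{proof}

\subsubsection{Tight resolutions}
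Call a polarized resolution $(Y,E)$ of an open set $V\subseteq X$
\emph{tight} if it restricts to $(M_x,E_x)$ for every $x\in\Sigma\cap V$
and the generic point of every component of $E$ lies over $\Sigma$.

\begin{lemma}\label{tightlem}
A tight resolution is unique if it exists. There is a largest open set
$U(X)$ that has one, and these data form a partial polarized functor with
$\Sigma\subseteq U(X)$.
\end{lemma}

\begin{proof}
Let $K_m\subseteq\cO_X$ be the ideal of the schematic image of
\[
\coprod_{x\in\Sigma}\Spec\bigl(\cO_{X,x}/I_m(M_x,E_x)\bigr).
\]
If $(Y,E)$ is tight over $V$, then $I_m(Y,E)=K_m|_V$, since membership in
$I_m(Y,E)$ is tested at the generic points of $E$. Uniqueness follows
from Lemma~\ref{ideallem}(i). Hence tight resolutions glue, and $U(X)$
exists and contains $X_\reg$.

Let $P_m$ denote the blow up of $K_m$, equipped with $1/m$ times its
exceptional divisor. Suppose that $P_m$ is tight over $X_x$ for some
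$x\in X$. By Lemma~\ref{ideallem}(iii) it is a polarized resolution near
$x$. After we remove the closures of points of $\Sigma$ and the images of
exceptional components that miss $x$, it is tight. So $x\in U(X)$. With
$m$ sufficiently divisible, this applies to every $x\in\Sigma$.

Let $h\colon X'\to X$ be regular. The associated points of
$\cO_{X'}/K_m\cO_{X'}$ lie in $\Sigma'$, as $h$ is flat with regular
fibers. So Lemma~\ref{surflem} gives $K_m\cO_{X'}=K'_m$. If $(Y,E)$ is
tight, then by flatness the generic points of the pullback of $E$ lie
over generic points of the fibers over $\Sigma$. Hence the pullback is
tight, and $h^{-1}U(X)\subseteq U(X')$.

Conversely, let $x'\in U(X')$ and $x=h(x')$. Choose $m$ presenting the
tight resolution of $U(X')$. Then $P_m$ becomes tight after the
faithfully flat regular base change $X'_{x'}\to X_x$. By
Lemma~\ref{ideallem}(iii), it is a polarized resolution over $X_x$. Every
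$y\in\Sigma\cap X_x$ lifts to a point of $\Sigma'\cap X'_{x'}$, so $P_m$
restricts to $(M_y,E_y)$ by Lemma~\ref{surflem} and the remark after
Lemma~\ref{ideallem}. Every exceptional component over $X_x$ is dominated
by one over $X'_{x'}$, so its generic point lies over $\Sigma$. Thus
$P_m$ is tight over $X_x$, and $x\in U(X)$.
\end{proof}

\subsubsection{Theorem \ref{minth}}
Extend the functor of Lemma~\ref{tightlem} by Theorem~\ref{extth}. For a
reduced scheme, first take its normalization, which is finite and
commutes with regular morphisms. This gives $\cR$, and (i) holds because
$\Sigma\subseteq U(X)$. It remains to equip the resolutions in (ii) and
(iii) with tight polarizations.

For (ii) we may assume $n\ge2$. The variety $\mathrm{Sym}^nS$ is normal.
Its singular locus is the big diagonal, which is irreducible of
codimension two. The Hilbert scheme is smooth, and the preimage of the
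diagonal is an irreducible divisor $D$, by \cite{Fog68,Fog73}. At the
generic point $x$ of the diagonal, the Hilbert--Chow morphism is the
minimal resolution of an $A_1$-singularity. Globally it is the blow up of
an ideal supported on the diagonal \cite{ES}, so $-D$ is relatively
ample. The positive multiple of $D$ that restricts to $E_x$ is a tight
polarization.

For (iii) we use the following standard description; see \cite{Slo}. The
cone $\mathcal N$ is normal, and its singular locus is the closure of the
subregular orbit, of codimension two. Its preimage in the Springer
resolution $T^*(G/B)\subseteq G/B\times\mathcal N$ is a union of prime
divisors $D_\alpha$ indexed by the simple roots, each dominating the
singular locus. The line bundle $\cO(D_\alpha)$ is pulled back from the
line bundle of weight $\pm\alpha$ on $G/B$, the sign depending on
conventions. Over the generic point $x$ of the subregular orbit the
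resolution is minimal, and each geometric component of the fiber is a
fiber of some projection $G/B\to G/P_\alpha$.

Let $L$ be the ample line bundle on $G/B$ of degree one on the fibers of
all these projections. As the simple roots span the rational weight
space, there is a rational combination $E$ of the $D_\alpha$ such that
$-E$ is $\Q$-linearly equivalent to the pullback of $L$. Then $-E$ is
relatively ample and $E$ restricts to $E_x$. In particular all
coefficients of $E$ are positive, and $E$ is a tight polarization. \qed

\subsection{Varieties}
From now on $\cS$ is the category of normal $k$-varieties.

\subsubsection{Theorem \ref{varth}}
Clearly (i) implies (ii). Assume (ii). A \emph{chart} of $X$ is a pair of
smooth morphisms $X\leftarrow W\to S_a$. Let $U(X)$ be the union of
$X_\reg$ and the images of all charts. Charts can be pulled back along,
and composed with, a smooth morphism $h\colon X'\to X$. Hence
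$U(X')=h^{-1}U(X)$.

Pull back $I_m(Y_a,E_a)$ to each chart, and take the unit ideal on
$X_\reg$. Condition (ii), applied to fiber products of charts over $X$,
shows that these ideals descend to an ideal $I_m$ on $U(X)$. Finitely
many charts, together with $X_\reg$, cover $U(X)$. So for sufficiently
divisible $m$ the blow up of $I_m$, with $1/m$ times its exceptional
divisor, pulls back to the prescribed polarized resolution on each of
them. By Lemma~\ref{ideallem} it is a polarized resolution with
associated ideals $I_n$, $n\ge1$, and it is ordered if all $(Y_a,E_a)$
are. The ideals $I_n$ commute with smooth morphisms, so we obtain a
partial polarized functor. It takes the prescribed value on each $S_a$,
and Theorem~\ref{extth} applies. \qed

\subsubsection{Theorem \ref{isoth}(i)}
Fix a representative $A=\widehat\cO_{S,s}$ of each isomorphism class,
with $s$ the only singular point of $S$. An $\fm_A$-primary ideal comes
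from an ideal on $S$ supported at $s$. So the chosen resolution of
$\Spec A$ comes from a resolution $Y\to S$ that has a polarization.

The group $\Aut_k(A)$ permutes the finitely many exceptional prime
divisors and preserves the cone of anti-ample exceptional divisors.
Averaging over its finite image gives an invariant polarization $E$. In
the colorable case, perturb $E$ slightly, keeping it invariant, so that
different orbits have different coefficients. Then $(Y,E)$ is ordered. In
both cases the ideals $I_m=I_m(Y,E)$ generate $\Aut_k(A)$-stable ideals
of $A$.

We verify condition (ii) of Theorem~\ref{varth}. Let $p\colon W\to S$ and
$q\colon W\to S'$ be smooth morphisms to two of the models. We must show
that $I_m\cO_W=I'_m\cO_W$ near each singular closed point $w$. The scheme
\[
F=p^{-1}(s)=q^{-1}(s')=W_\sing
\]
is smooth. After shrinking $W$, choose $\pi\colon W\to\A^n$ whose
restriction to $F$ is \'etale. After shrinking again, both
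$(p,\pi)\colon W\to S\times\A^n$ and $(q,\pi)\colon W\to S'\times\A^n$
are \'etale.

For every closed point $v\in F$, the fiber of $\pi$ through $v$ is
\'etale over both $S$ and $S'$, and so yields an isomorphism $A\cong A'$.
The two models therefore coincide, and this isomorphism is an
automorphism of $A$. By invariance, the two ideals have the same
restriction to the fiber of $\pi$ near $v$.

Let $T$ be the finite subscheme of $S'$ defined by $I'_m$. The subscheme
$q^{-1}(T)$ is \'etale over $T\times\A^n$ and has reduction $F$, so it is
isomorphic to $T\times F$ over $T\times\A^n$. A local section of
$I_m\cO_W$ vanishes on $T\times\{v\}$ for all closed points $v$. As $F$
is reduced, it vanishes on $T\times F$. Thus
$I_m\cO_W\subseteq I'_m\cO_W$, and equality follows by symmetry.

Theorem~\ref{varth} now gives a polarized functor with the required
values on the models, ordered in the colorable case. Any other pointed
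variety with completed local ring isomorphic to $A$ has an \'etale
neighborhood in common with $(S,s)$, by \cite[Corollary 2.6]{Art}. So the
functor induces the chosen resolution there as well. \qed

\subsubsection{Theorem \ref{isoth}(ii)}
Let $A=\widehat\cO_{S,s}$, and suppose that $\cR(S)$ induces the blow up
of an ideal $J\supseteq\fm_A^n$, with $n\ge2$. Let $g\in\Aut_k(A)$. Apply
Artin approximation \cite[Theorem 1.10]{Art} to the images under $g$ of
affine coordinates on $S$. It gives an automorphism $g'$ of the
henselization $\cO^h_{S,s}$ that is congruent to $g$ modulo $\fm_A^n$.
Then $g(J)=g'(J)$. The automorphism $g'$ comes from two \'etale morphisms
from a pointed variety to $(S,s)$, so functoriality gives
$\Bl_{g'(J)}\Spec A=\Bl_J\Spec A$. Hence $g$ lifts.

Now let $\cR$ be a log resolution functor. Suppose that some $g$ takes an
exceptional component $C$ to a different component $C'$ that meets $C$.
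By Lemma~\ref{finitelem} we may assume that $g$ has finite order. The
valuations $v_P$ of the finitely many exceptional components $P$ are
distinguished by the ideals $\{v_P\ge b\}$ with $b\le n$, once $n$ is
large. These ideals contain $\fm_A^n$, so automorphisms congruent modulo
$\fm_A^n$ induce the same permutation of the components. By
Lemma~\ref{alglem}, we may therefore replace $(S,s)$ by another model and
assume that $g$ is an automorphism of finite order $r$ of the affine
variety $S$, fixing $s$.

Let $g$ act on $\Gm$ as multiplication by a primitive $r$-th root of
unity, and put $W=(S\times\Gm)/\langle g\rangle$. The action is free, so
$S\times\Gm\to W$ is an \'etale Galois cover. By functoriality, its
pullback to $\cR(W)$ is $\cR(S)\times\Gm$. The image of $C\times\Gm$ is
an irreducible component of the preimage of $W_\sing$ in $\cR(W)$, and so
is regular. But its pullback is $\bigcup_ig^i(C)\times\Gm$, which is
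singular along $(C\cap C')\times\Gm$. This is a contradiction. \qed

\subsubsection{Corollary \ref{surfcor}}
One obtains $N(S)$ from the minimal resolution by repeatedly blowing up
the points where the reduced exceptional divisor does not have normal
crossings. So $N(S)$ and $L(S)$ induce invariant resolutions of each
singularity, and these depend only on the completed local ring.

The exceptional divisor of $L(S)$ is snc. Two of its components that meet
are either transforms of curves of $N(S)$ from different orbits, or one
such transform and one curve contracted by $L(S)\to N(S)$. In both cases
they lie in different orbits. So these resolutions are colorable. The
proof of Theorem~\ref{isoth}(i), applied to the singularities of
dimension two only, gives the required functor.

If $\cR$ is any log resolution functor, then $\cR(S)\to N(S)$ is a
sequence of blow ups of points. It cannot be an isomorphism over a node
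of an irreducible exceptional curve, since the components on $\cR(S)$ are
regular. By Theorem~\ref{isoth}(ii), it cannot be an isomorphism over a
common point of two curves in the same orbit. Hence it factors through
the blow up of all these points, which is $L(S)$. \qed

\appendix

\section{Automorphisms of finite order}

Let $A=\widehat\cO_{S,s}$ for a closed point $s$ of a normal $k$-variety
$S$. The two lemmas below are standard in the study of automorphisms of
singularities, compare \cite{HM}. We include proofs of the forms that we
need.

\subsection{Formal automorphisms}

\begin{lemma}\label{finitelem}
Let $\Aut_k(A)$ act on a finite set. Every $g\in\Aut_k(A)$ induces the
same permutation as some element of finite order.
\end{lemma}

\begin{proof}
The Jordan decompositions on the algebras $A/\fm_A^n$ are compatible and
give $g=g_sg_u$ in $\Aut_k(A)$. The element $g_u$ has a root
$\exp(\frac1r\log g_u)$ of every order $r$, so it acts trivially on the
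finite set.

Choose generators $a_1,\dots,a_N$ of $\fm_A$ that are eigenvectors of
$g_s$, with eigenvalues $\lambda_1,\dots,\lambda_N$. Let
$D\subseteq\Gm^N$ be the Zariski closure of the group generated by
$(\lambda_1,\dots,\lambda_N)$. The kernel of
$k[[x_1,\dots,x_N]]\to A$ is stable under $D(k)$ modulo each power of the
maximal ideal, and hence is stable under $D(k)$. So $D(k)$ acts on $A$.
It is the product of a finite group and the divisible group $D^0(k)$, and
the latter acts trivially on the finite set.
\end{proof}

\subsection{Algebraic models}

\begin{lemma}\label{alglem}
Let $g\in\Aut_k(A)$ have finite order, and let $n\ge2$. There are a
normal affine pointed variety $(S',s')$, a morphism $(S',s')\to(S,s)$
that is \'etale at $s'$, and an automorphism of $(S',s')$ of finite order
whose action on $A$ is congruent to $g$ modulo $\fm_A^n$.
\end{lemma}

\begin{proof}
We may assume that $S\subseteq\A^N$ is irreducible, is defined by
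polynomials $f_1,\dots,f_r$, and has $s$ as the origin. Let $P$ be the
henselization of $k[x_1,\dots,x_N]$ at the origin, and let
$\rho\colon\widehat P\to A$ be the given surjection. Put
$H=\langle g\rangle$. Choosing eigenvectors that generate $\fm_A$, we
obtain a linear action of $H$ on the variables and an equivariant
surjection $\pi\colon\widehat P\to A$. There is an automorphism $\varphi$
of $\widehat P$ with $\pi\varphi=\rho$. Set $\varphi_j=\varphi(x_j)$.
Since $\ker\pi$ is $H$-stable, there are $a_{il}\in\widehat P$ with
\[
g\bigl(f_i(\varphi_1,\dots,\varphi_N)\bigr)
=\sum_l a_{il}f_l(\varphi_1,\dots,\varphi_N).
\]

The ring $P^H$ is the henselization of $k[x_1,\dots,x_N]^H$ at the
origin, and $P$ is a finite $P^H$-module. Express the $\varphi_j$ and
$a_{il}$ in terms of module generators, with coefficients in the
completion of $P^H$, and use a finite presentation of this module. The
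displayed equations become a finite system of polynomial equations over
$P^H$. By Artin approximation they have a solution
$\varphi'_j,a'_{il}\in P$ with $\varphi'_j\equiv\varphi_j$ modulo
$\fm_P^n$. The $\varphi'_j$ define an automorphism $\varphi'$ of $P$, and
$\varphi'^{-1}g\varphi'$ preserves $(f_1,\dots,f_r)$. It induces an
automorphism $g'$ of $\cO^h_{S,s}$, of finite order and congruent to $g$
modulo $\fm_A^n$.

Finally, let $C\subseteq\cO^h_{S,s}$ be the normalization of the subring
generated by the translates of $k[S]$ under the powers of $g'$. Put
$S'=\Spec C$, and let $s'$ be the image of the closed point. The
intersection of $\cO^h_{S,s}$ with the fraction field of $C$ is a
localization of the integral closure of $\cO_{S,s}$ in that field, and it
is essentially \'etale over $\cO_{S,s}$. Since $C$ is normal, this
intersection is $\cO_{S',s'}$. So $S'\to S$ is \'etale at $s'$, and $g'$
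acts on $(S',s')$ as required.
\end{proof}

\begin{thebibliography}{Tem18}

\bibitem[Art69]{Art}
M. Artin, \emph{Algebraic approximation of structures over complete local
rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BM08]{BM08}
E. Bierstone and P. Milman, \emph{Functoriality in resolution of
singularities}, Publ. RIMS \textbf{44} (2008), 609--639.

\bibitem[BM12]{BM12}
E. Bierstone and P. Milman, \emph{Resolution except for minimal
singularities I}, Adv. Math. \textbf{231} (2012), 3022--3053.

\bibitem[ES14]{ES}
T. Ekedahl and R. Skjelnes, \emph{Recovering the good component of the
Hilbert scheme}, Ann. of Math. \textbf{179} (2014), 805--841.

\bibitem[Fog68]{Fog68}
J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J.
Math. \textbf{90} (1968), 511--521.

\bibitem[Fog73]{Fog73}
J. Fogarty, \emph{Algebraic families on an algebraic surface II}, Amer.
J. Math. \textbf{95} (1973), 660--687.

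\bibitem[Hir64]{Hir}
H. Hironaka, \emph{Resolution of singularities of an algebraic variety
over a field of characteristic zero}, Ann. of Math. \textbf{79} (1964),
109--326.

\bibitem[HM89]{HM}
H. Hauser and G. M\"uller, \emph{Algebraic singularities have maximal
reductive automorphism groups}, Nagoya Math. J. \textbf{113} (1989),
181--186.

\bibitem[Kol07]{Kol}
J. Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of
Mathematics Studies 166, Princeton University Press, 2007.

\bibitem[KW21]{KW}
J. Koll\'ar and J. Witaszek, \emph{Resolution and alteration with ample
exceptional divisor}, arXiv:2102.03162.

\bibitem[Lip69]{Lip}
J. Lipman, \emph{Rational singularities, with applications to algebraic
surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36}
(1969), 195--279.

\bibitem[Slo80]{Slo}
P. Slodowy, \emph{Simple singularities and simple algebraic groups},
Lecture Notes in Mathematics 815, Springer, 1980.

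\bibitem[SNC]{SNC}
\emph{Functorial simple normal crossings resolution of quasi-excellent
schemes in characteristic zero}, preprint, arXiv:2612.45015.

\bibitem[Tem08]{Tem08}
M. Temkin, \emph{Desingularization of quasi-excellent schemes in
characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

\bibitem[Tem12]{Tem12}
M. Temkin, \emph{Functorial desingularization of quasi-excellent schemes
in characteristic zero: the nonembedded case}, Duke Math. J.
\textbf{161} (2012), 2207--2254.

\bibitem[Tem18]{Tem18}
M. Temkin, \emph{Functorial desingularization over $\Q$: boundaries and
the embedded case}, Israel J. Math. \textbf{224} (2018), 455--504.

\bibitem[Wlo22]{Wlo}
J. W{\l}odarczyk, \emph{Functorial resolution except for toroidal locus.
Toroidal compactification}, Adv. Math. \textbf{407} (2022), 108551.

\end{thebibliography}

\end{document}
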